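\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathbf X}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}

\begin{center}
{\Large\bf Interior capacities of condensers: duality without
consistency and criteria of solvability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small{\bf Abstract.} We study the extremal problems which N.~Zorii
introduced as duals of the minimum energy problem for a condenser with
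countably many plates in a locally compact space. She proved that their
value is the interior capacity and that they are solvable, provided the
kernel is consistent and, if there are negative plates, the kernel is
bounded between plates of opposite sign and the total charge is
bounded. We show that the duality holds for every positive definite
kernel, consistent or not. The other hypotheses are replaced, both for
duality and for solvability, by one weaker inequality, which for the
Riesz and Green kernels admits infinite total charge and plates at zero
distance. For a nonnegative, strictly positive definite kernel we
determine exactly when the capacity is attained in the dual problem for
all condensers lying on two given disjoint closed sets and all Borel
weights. The cones of positive measures of finite energy on the closed
subsets of these sets must be complete, and the cones on the two sets
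must form a nonzero angle. For a perfect kernel the angle condition is
also equivalent to the strong completeness of the space of measures
associated with a closed condenser. This answers a question of Zorii.}

\section{Introduction}

The interior capacity of a condenser is the reciprocal of the infimum
of the energy over the signed measures with prescribed charges on its
plates. When the plates are noncompact, this infimum need not be
attained. N.~Zorii \cite{Z1,Z2} therefore introduced dual problems, in
which the energy is minimized under inequalities imposed on the
potential. The main result of \cite{Z2}, recalled in Sec.~3.3, says that
these problems have the capacity as their value and are solvable. It
extends to condensers with countably many plates the theory created for
sets by H.~Cartan \cite{Ca} and B.~Fuglede \cite{F1}; for compact
condensers see M.~Ohtsuka \cite{O}. Our aim is to find out which of its
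hypotheses are needed.

These hypotheses are of two kinds. First, the kernel is consistent in
the sense of \cite{F1}. The same is assumed in the dual description of
the capacity of a single set, both in \cite[Th.~4.1]{F1} and in the
recent treatment \cite{Z6}. Secondly, in the presence of negative plates,
the kernel is bounded between plates of opposite sign and the
admissible measures have bounded total mass. This makes a certain space
of signed measures strongly complete. The most general form of that
completeness theorem known to us is \cite[Th.~9.1]{Z3}; it retains both
kinds of hypotheses and underlies the later papers \cite{Z4,Z5}. Touching
plates have been treated by changing the problem, either by upper
constraints on the measures \cite{DFHSZ,Z5} or by a weaker notion of
energy \cite{FZ}. We keep the problems and the energy of \cite{Z2}.

Throughout, $\X$ is a locally compact Hausdorff space. A {\it kernel\/}
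is a symmetric, lower semicontinuous function
$\kappa:\X\times\X\to(-\infty,\infty]$, nonnegative unless $\X$ is
compact. For real Radon measures we write
$$
\kappa\nu(x):=\int\kappa(x,y)\,d\nu(y),\qquad
\kappa(\nu,\nu'):=\int\kappa\,d(\nu\otimes\nu')
$$
for the potential and the mutual energy, and $\E$ for the space of all
$\nu$ such that $\kappa$ is $|\nu|\otimes|\nu|$-integrable. The kernel is
always {\it positive definite}: $\kappa(\nu,\nu)\ge0$ on $\E$.

In Sec.~4 the hypotheses of the second kind are replaced by one weaker
inequality, which we call tameness. The results are then as follows.
\begin{itemize}
\item Tameness implies duality for {\it every\/} positive definite
kernel, even if the dual measures are confined to the plates themselves
(Theorem~\ref{T1}).
\item The dual problems are solvable if, in addition, the kernel is
consistent or two cones of positive measures are complete
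(Theorem~\ref{T2}).
\item Theorems \ref{T3} and \ref{T4} give necessary and sufficient
conditions for the capacity to be attained in the dual problem for all
condensers on a given pair of closed sets.
\item Tameness is necessary and sufficient for the completeness theorem
mentioned above, and the question left open in \cite[Remark~24]{Z2} has
a negative answer, with an exact criterion (Theorem~\ref{T5}).
\end{itemize}
Without tameness the duality may fail even for the Coulomb kernel and
two closed plates; see Sec.~14.

\section{Preliminaries: energy, capacity, consistent kernels}

{\bf 2.1.} A positive Radon measure is identified with the
corresponding Borel measure which is inner regular with respect to
compact sets. Thus integrals are essential integrals in the sense of
\cite{B}, and ``a.e.'' means locally almost everywhere. We write
$S(\nu)$ for the support of $\nu$, $\nu|_B$ for its trace on $B$, and
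$\E^+(E)$ for the cone of all positive $\nu\in\E$ concentrated on
$E\subset\X$; also $\E^+:=\E^+(\X)$. The {\it vague\/} topology is that of
convergence on continuous functions with compact support. Vaguely
bounded sets are vaguely relatively compact.

The space $\E$ is pre-Hilbert with the seminorm
$\|\nu\|:=\kappa(\nu,\nu)^{1/2}$, and $\kappa$ is {\it strictly\/}
positive definite if this is a norm. Let $H$ be the separated completion
of $\E$, with scalar product $\langle\cdot,\cdot\rangle$. A measure and
its image in $H$ are denoted by the same letter, and the words {\it
strong\/} and {\it weak\/} refer to $H$. For a class $\mathcal H$ of
measures put $\|\mathcal H\|^2:=\inf_{\nu\in\mathcal H}\|\nu\|^2$, with
$\inf\varnothing=+\infty$.

\medskip{\bf 2.2.} The interior capacity $C(E)$ of a set is the
reciprocal of the infimum of $\|\nu\|^2$ over the probability measures
in $\E^+(E)$. A property holds {\it nearly everywhere\/} (n.e.) in $E$ if
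the subset of $E$ where it fails has interior capacity zero. We use the
following facts from \cite[\S\S\,1, 2]{F1}.
\begin{itemize}
\item[(F1)] $C(E)=0$ if and only if $\E^+(E)=\{0\}$.
\item[(F2)] Potentials of positive measures are lower semicontinuous. On
positive measures the energy is vaguely lower semicontinuous, and so is
the integral of a lower semicontinuous function $\psi\ge0$.
\item[(F3)] If $\kappa$ is strictly positive definite and $K$ is compact,
then $C(K)<\infty$, and there is $\gamma_K\in\E^+(K)$ of total mass $C(K)$
with $\kappa\gamma_K\le1$ on $S(\gamma_K)$.
\end{itemize}
If $\kappa\ge0$, then $|\lambda'|\le\lambda\in\E^+$ implies
$\|\lambda'\|\le\|\lambda\|$. Taking $\lambda'=(\sign\kappa\nu)\lambda$ with
$\nu\in\E$, and then $\lambda'=\lambda|_K$ with $K$ compact and
$C(K)<\infty$, we get
\begin{gather}
\int|\kappa\nu|\,d\lambda\le\|\nu\|\,\|\lambda\|,\label{abs}\\
\lambda(K)\le C(K)^{1/2}\|\lambda\|.\label{mass}
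\end{gather}
For $K=\X$, (\ref{mass}) holds whatever the sign of $\kappa$. Hence, for
a strictly positive definite kernel, strongly bounded subsets of $\E^+$
are vaguely bounded.

\medskip{\bf 2.3.} The kernel is {\it consistent\/} if, on strongly
bounded subsets of $\E^+$, vague convergence implies weak convergence. It
is {\it perfect\/} if it is also strictly positive definite \cite{F1,F2}.
For a perfect kernel, $\E^+(F)$ is strongly complete for every closed $F$
\cite[\S\,3.3]{F1}. Moreover, the weak and the vague topologies then
coincide on strongly bounded subsets of $\E^+$, since closed balls of
$\E^+$ about $0$ are vaguely compact and the weak topology is Hausdorff.
The Riesz kernels $|x-y|^{-\beta}$, $0<\beta<n$, in $\mathbb R^n$ and the
classical Green kernels are perfect \cite{Ca,D,Ed}.

\section{Condensers. Interior capacities and dual problems}

{\bf 3.1.} Let $I\subset\mathbb N$ be nonempty and split into disjoint
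sets $I^+$ and $I^-$, one of which may be empty. Put $\alpha_i:=\pm1$ for
$i\in I^\pm$. As in \cite{Z2}, a {\it condenser\/} is a locally finite
family $\A=(A_i)_{i\in I}$ of arbitrary nonempty subsets of $\X$ such that
the sets $A^\pm:=\bigcup_{i\in I^\pm}A_i$ have disjoint closures. It is
{\it closed\/} if all $A_i$ are closed, and
$\overline\A:=(\overline{A_i})_{i\in I}$.

Let $\E(\A)$ consist of all $\mu=(\mu^i)_{i\in I}$ such that
$\mu^i\in\E^+(A_i)$ and both measures $\mu^\pm:=\sum_{i\in I^\pm}\mu^i$
belong to $\E^+$. In energies, in potentials and as an element of $H$,
$\mu$ stands for $\mu^+-\mu^-$. The series $\sum\alpha_i\mu^i$ converges to
$\mu$ unconditionally in $H$. Indeed, either $\X$ is compact and $I$ is
finite, or $\kappa\ge0$ and $\sum_{i,j}\kappa(\mu^i,\mu^j)<\infty$. Vague
convergence of each coordinate is called {\it $\A$-vague\/} convergence.

\medskip{\bf 3.2.} A {\it weight\/} is a Borel function
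$g:\X\to(0,\infty)$. Unless $\kappa$ is strictly positive definite, we
require it to be bounded away from zero on compact sets. The continuous
weights of \cite{Z2} are thus always allowed. Given $a=(a_i)_{i\in I}$
with $0<a_i<\infty$, let $\E^+(A_i,a_i,g)$ be the set of all
$\lambda\in\E^+(A_i)$ with $\int g\,d\lambda=a_i$, and put
$$
\E(\A,a,g):=\Bigl\{\mu\in\E(\A):\ \int g\,d\mu^i=a_i,\ i\in I\Bigr\}.
$$
The class $\E(\A,\le\!a,g)$ is defined by the inequalities
$\int g\,d\mu^i\le a_i$. The {\it interior capacity\/} of the triple
$(\A,a,g)$ is
$$
\capa\A:=1/\|\E(\A,a,g)\|^2 .
$$
We always assume that $\capa\A>0$, that is, $\E(\A,a,g)\ne\varnothing$. A
sequence in $\E(\A,a,g)$ is {\it minimizing\/} if its energies tend to
$1/\capa\A$. We shall use the following observation.
\begin{itemize}
\item[(V)] If $\|\mu^+\|$ and $\|\mu^-\|$ are bounded on a subset of
$\E(\A,\le\!a,g)$, then on this subset $\mu^\pm$ are vaguely bounded and
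each $\|\mu^i\|$ is bounded.
\end{itemize}
The first assertion follows from the condition on $g$ or from
(\ref{mass}). The second is obvious if $\kappa\ge0$. If $\X$ is compact
and $\kappa\ge-c$ with $c>0$, it follows from
$\|\mu^i\|^2\le\|\mu^\pm\|^2+c\,\mu^\pm(\X)^2$, $i\in I^\pm$.

\medskip{\bf 3.3.} Following \cite[Sec.~7]{Z2}, let
$\hat\Gamma=\hat\Gamma(\A,a,g)$ be the class of all $\nu\in\E$ for which
there is an absolutely summable family of real numbers $c_i$ with
\begin{gather}
\alpha_ia_i\,\kappa\nu\ge c_i\,g\quad\mbox{n.e. in }A_i,\quad i\in I,
\label{adm1}\\
\sum_{i\in I}c_i\ge1.\label{adm2}
\end{gather}
Let $\Gamma$ be the class of all $\mu\in\E(\overline\A)$ with
$\mu^+-\mu^-\in\hat\Gamma$. We also consider the smaller class
$\Gamma_0:=\Gamma\cap\E(\A)$.

Theorems 2--4 of \cite{Z2} assume that $\kappa$ is consistent, that $g$ is
continuous, and that either $I^-=\varnothing$ or
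\begin{equation}
\inf_{A^+\cup A^-}g>0,\qquad\sup_{A^+\times A^-}\kappa<\infty,\qquad
\sum_{i\in I}a_i<\infty.\label{old}
\end{equation}
They state that $\|\hat\Gamma\|^2=\|\Gamma\|^2=\capa\A$ and that both
infima are attained when finite, and they describe the minimizers and
their constants $c_i$. The completeness theorem of \cite{Z3} (see also
\cite[Th.~1.1]{Z5}) uses, in place of (\ref{old}), the somewhat weaker
conditions
\begin{equation}
\sup_{A^+\times A^-}\kappa<\infty,\qquad
\sum_{i\in I}\frac{a_i}{\inf_{A_i}g}<\infty.\label{later}
\end{equation}

\section{Tame condensers}

\begin{definition}
The triple $(\A,a,g)$ is {\it tame\/} if there is $M<\infty$ such that
\begin{equation}
\|\mu^+\|\le M(1+\|\mu\|)\quad\mbox{for all }\mu\in\E(\A,a,g).\label{tame}
\end{equation}
\end{definition}

Since $\|\mu^-\|\le\|\mu^+\|+\|\mu\|$, the two signs play the same role
here.

For sets $F^+,F^-\subset\X$, let $\theta(F^+,F^-)$ be the least
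$\theta\in[0,1]$ such that
$$
\kappa(p,q)\le\theta\,\|p\|\,\|q\|\quad\mbox{for all }p\in\E^+(F^+),\
q\in\E^+(F^-).
$$
This is the cosine of the minimal (Dixmier) angle between the two cones;
see \cite{BOW} for this notion. The kernel satisfies the {\it generalized
maximum principle\/} if there is $h<\infty$ such that, for
$\lambda\in\E^+$ with compact support, $\kappa\lambda\le1$ on $S(\lambda)$
implies $\kappa\lambda\le h$ on $\X$. All Riesz kernels and all classical
Green kernels do so (see \cite{L}).

\begin{proposition}\label{P1}
Each of the following conditions implies tameness.
\begin{itemize}
\item[\rm(a)] $\kappa(\mu^+,\mu^-)$ is bounded from above on $\E(\A,a,g)$.
This is so if $I^-=\varnothing$, or if\/ {\rm(\ref{old})} or\/
{\rm(\ref{later})} holds.
\item[\rm(b)] $\theta(A^+,A^-)<1$.
\item[\rm(c)] $\kappa$ is nonnegative and strictly positive definite,
satisfies the generalized maximum principle, and
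\begin{equation}
\sum_{i\in I^+}a_i\sup_{x\in A_i,\,y\in A^-}
\frac{\kappa(x,y)^{1/2}}{g(x)}<\infty.\label{oneside}
\end{equation}
\end{itemize}
\end{proposition}

Condition (b) does not restrict $a$ or $g$ at all. Condition (c) does not
restrict them on the negative plates, and it allows $\kappa$ to be
unbounded on $A^+\times A^-$. The exponent $1/2$ in (\ref{oneside}) cannot
be replaced by any other positive number (Remark~\ref{Rexp}). The next
statement shows that (b) holds, for example, when $A^+$ and $A^-$ lie in
closed cones meeting only at the origin.

\begin{proposition}\label{P2}
Let $\kappa$ be a Riesz kernel. If there is $c>0$ such that
$|x-y|\ge c|x|$ for all $x\in F^+$, $y\in F^-$, then $\theta(F^+,F^-)<1$.
\end{proposition}

\section{Duality and solvability}

{\bf 5.1.} In the first theorem nothing beyond positive definiteness is
required of the kernel.

\begin{theorem}\label{T1}
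If $(\A,a,g)$ is tame, then
$$
\|\hat\Gamma\|^2=\|\Gamma\|^2=\|\Gamma_0\|^2=\capa\A .
$$
If $\capa\A<\infty$, then for every $\varepsilon>0$ the class $\Gamma_0$
contains a measure of energy less than $\capa\A+\varepsilon$ which is a
positive multiple of an element of $\E(\A,a,g)$.
\end{theorem}

For one plate this gives the following formula, which is trivial if
$C(E)=0$.

\begin{corollary}\label{C1}
For every positive definite kernel and every set $E\subset\X$,
$$
C(E)=\inf\bigl\{\|\nu\|^2:\ \nu\in\E^+(E),\ \kappa\nu\ge1
\mbox{ n.e. in }E\bigr\}.
$$
\end{corollary}

\begin{remark}\label{Rball}
In this generality the infima need not be attained. Let $\X=E$ be the
open unit ball of $\mathbb R^3$, let $\kappa=|x-y|^{-1}$, and let
$\sigma_r$ be the uniform probability measure on $\{|x|=r\}$. As
$r\uparrow1$, the measures $\sigma_r$ are minimizing and converge in the
energy norm of $\mathbb R^3$ to $\sigma_1$, which is not carried by $\X$.
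By Lemma~\ref{L2} below, $\hat\Gamma$ contains no minimizer.
\end{remark}

{\bf 5.2.} Solvability thus requires some completeness. On the other
hand, it then suffices to control one minimizing sequence.

\begin{theorem}\label{T2}
Let $\capa\A<\infty$, and let $(\mu_n)$ be a minimizing sequence with
$\sup_n\|\mu_n^+\|<\infty$; for a tame triple every minimizing sequence
has this property. Assume that either
\begin{itemize}
\item[\rm(a)] $\kappa$ is consistent, or
\item[\rm(b)] $\E^+(\overline{A^+})$ and $\E^+(\overline{A^-})$ are
strongly complete.
\end{itemize}
Then $\|\hat\Gamma\|^2=\|\Gamma\|^2=\capa\A$, and both infima are attained.
The minimizers are exactly the strong limits of $(\capa\A)\mu_n$ in $\E$
and in $\E(\overline\A)$, respectively. The constants in\/
{\rm(\ref{adm1}), (\ref{adm2})} are unique and are the same for all
minimizers, namely
\begin{equation}
c_i=\alpha_i\capa\A\,\lim_{n\to\infty}\kappa(\mu_n^i,\mu_n).\label{const}
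\end{equation}
In case\/ {\rm(a)}, $(\mu_n)$ has $\A$-vague cluster points. If $\zeta$ is
any of them, then $(\capa\A)\zeta$ is a minimizer in $\Gamma$ and
$c_i=\alpha_i(\capa\A)\,\kappa(\zeta^i,\zeta)$.
\end{theorem}

\begin{remark}
Completeness of all the cones $\E^+(F)$, $F$ closed, does not imply
consistency. Let $\varphi=2$ in the open unit ball of $\mathbb R^3$ and
$\varphi=1$ elsewhere, and let
$\kappa(x,y)=\varphi(x)\varphi(y)|x-y|^{-1}$. The map
$\lambda\mapsto\varphi\lambda$ is an isometry of $\E^+(F)$ onto the
corresponding Coulomb cone, which is complete. However, as $r\uparrow1$,
$\sigma_r$ tends to $\sigma_1$ vaguely and to $2\sigma_1$ strongly.
\end{remark}

\section{Necessary and sufficient conditions}

{\bf 6.1.} Let $F^+$ and $F^-$ be disjoint closed sets. A triple
$(\A,a,g)$ {\it lies on\/} $(F^+,F^-)$ if $A^\pm\subset F^\pm$ and
$0<\capa\A<\infty$. We say that its capacity is {\it attained in\/}
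$\Gamma$ if $\Gamma$ contains a measure of energy $\capa\A$. This is the
conclusion of \cite[Th.~4]{Z2}.

\begin{theorem}\label{T3}
Let $\kappa\ge0$ be strictly positive definite. The following are
equivalent.
\begin{itemize}
\item[\rm(i)] The capacity of every triple lying on $(F^+,F^-)$ is
attained in $\Gamma$.
\item[\rm(ii)] $\theta(F^+,F^-)<1$, and $\E^+(F)$ is strongly complete for
every closed set $F$ contained in $F^+$ or in $F^-$.
\end{itemize}
\end{theorem}

The proof that (i) implies (ii) uses Borel plates and weights. For the
classical kernels, closed plates and continuous weights suffice. Consider
the following condition, required for both choices of signs.
\begin{itemize}
\item[(H)] For every compact $K\subset F^\pm$ there is $M_K<\infty$ such
that $\kappa\lambda\le M_K\|\lambda\|$ on $K$ for all
$\lambda\in\E^+(F^\mp)$.
\end{itemize}
For the Riesz and Green kernels it holds for all disjoint closed $F^\pm$.
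Indeed, let $\omega_x$ be normalized Lebesgue measure on a ball of small
fixed radius about $x\in K$. Then $\|\omega_x\|$ is bounded on $K$, and
$\kappa\lambda(x)\le{\rm const}\cdot\kappa(\lambda,\omega_x)$ by the
triangle inequality or by the mean value property, respectively.

\begin{theorem}\label{T4}
Let $\X$ be $\sigma$-compact, let $\kappa\ge0$ be perfect, and let\/
{\rm(H)} hold. If $\theta(F^+,F^-)<1$, then the capacity of every triple
lying on $(F^+,F^-)$ is attained in $\Gamma$. If $\theta(F^+,F^-)=1$, this
fails for some such triple having at most six plates, all closed, and a
continuous weight.
\end{theorem}

{\bf 6.2.} It is asked in \cite[Remark~24]{Z2} whether, for a perfect
kernel and a closed condenser with plates of both signs, the whole of
$\E(\A)$ is strongly complete. Part (a) of the next theorem settles this.
Part (b) identifies the exact range of the completeness assertion in
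\cite[Th.~7]{Z2} and \cite[Th.~9.1]{Z3} for the kernels considered.

\begin{theorem}\label{T5}
Let $\kappa\ge0$ be perfect and let $\A$ be closed.
\begin{itemize}
\item[\rm(a)] $\E(\A)$ is strongly complete if and only if
$\theta(A^+,A^-)<1$.
\item[\rm(b)] For continuous $g$, $\E(\A,\le\!a,g)$ is strongly complete if
and only if $(\A,a,g)$ is tame.
\end{itemize}
\end{theorem}

The case $\theta=1$ does occur, even for the Coulomb kernel and plates at
positive distance (Remark~\ref{Rinc}). We do not claim that tameness is
necessary for the duality of an individual triple.

\medskip{\bf 6.3.} The proofs are arranged as follows. Sec.~7 translates
the dual problems into the language of $H$. Theorems \ref{T1} and
\ref{T2} are proved in Sec.~8 and 9, the two propositions in Sec.~10, and
Theorems \ref{T5}, \ref{T3} and \ref{T4} in Sec.~11--13.

\section{The extremal element}

No assumption of tameness or consistency is made in this section. Write
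$\mathcal C:=\E(\A,a,g)$. Its closure in $H$ is convex, and so it has a
unique element $u$ of least norm. We call $u$ the {\it extremal element\/}
and put $d:=\|u\|$, so that $\capa\A=d^{-2}$. By the projection theorem,
every minimizing sequence converges to $u$, and $u$ is the only element
$v$ of the closure with
\begin{equation}
\langle v,\mu\rangle\ge\|v\|^2\quad\mbox{for all }\mu\in\mathcal C.
\label{char}
\end{equation}
For $v\in H$ define
$$
m(v):=\inf_{\mu\in\mathcal C}\langle v,\mu\rangle,\qquad
m_i(v):=\inf_{\lambda\in\E^+(A_i,a_i,g)}\alpha_i\langle v,\lambda\rangle .
$$
In particular, $m(u)=d^2$.

\begin{lemma}\label{L1}
For every $v\in H$, the positive terms of $\sum_im_i(v)$ have a finite
sum, and $\sum_im_i(v)=m(v)$.
\end{lemma}

\begin{proof}
For $\mu\in\mathcal C$ we have $m_i(v)\le\alpha_i\langle v,\mu^i\rangle$,
and the right-hand sides are absolutely summable with sum
$\langle v,\mu\rangle$. This gives the first assertion and
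$\sum m_i(v)\le m(v)$. Replacing the coordinates $\mu^i$, $i\le N$, by
arbitrary elements of $\E^+(A_i,a_i,g)$, we remain in $\mathcal C$. Hence
$$
m(v)\le\sum_{i\le N}m_i(v)+\sum_{i>N}\alpha_i\langle v,\mu^i\rangle,
$$
and it remains to let $N\to\infty$.
\end{proof}

\begin{lemma}\label{L2}
We have $\hat\Gamma=\{\nu\in\E:\ m(\nu)\ge1\}$ and
$\|\hat\Gamma\|^2\ge\capa\A$. If $d>0$, then a measure $\nu\in\E$ belongs
to $\hat\Gamma$ and has energy $\capa\A$ if and only if $\nu=d^{-2}u$ in
$H$. Its constants are then necessarily $c_i=d^{-2}m_i(u)$.
\end{lemma}

\begin{proof}
For $\nu\in\E$ and real $c_i$, the $i$-th inequality in (\ref{adm1}) is
equivalent to $c_i\le m_i(\nu)$. Indeed, if it holds, then by (F1) it
holds a.e. for every $\lambda\in\E^+(A_i,a_i,g)$, and integration gives
$\alpha_i\kappa(\nu,\lambda)\ge c_i$. If it does not hold, then (F1) gives
a nonzero $\lambda\in\E^+$ concentrated on the part of $A_i$ where it
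fails. Passing to the trace on a compact set on which $g$ is bounded, and
normalizing, we may assume $\int g\,d\lambda=a_i$. As $\kappa\nu$ is
$\lambda$-integrable, we get $\alpha_i\kappa(\nu,\lambda)<c_i$.

The description of $\hat\Gamma$ now follows from Lemma~\ref{L1}. Every
$\nu\in\hat\Gamma$ thus satisfies $\langle\nu,u\rangle\ge1$. So
$\hat\Gamma=\varnothing$ if $d=0$, while for $d>0$
$$
\|\nu-d^{-2}u\|^2\le\|\nu\|^2-d^{-2},\qquad\nu\in\hat\Gamma .
$$
This proves the lower bound and the ``only if'' part. Conversely, if
$\nu=d^{-2}u$, then $\|\nu\|^2=d^{-2}$ and $\sum m_i(\nu)=m(\nu)=1$. The
relations $c_i\le m_i(\nu)$ and $\sum c_i\ge1$ then force $c_i=m_i(\nu)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The element $u$ need not be a measure. Nor can it simply be replaced by a
nearby measure, because $\mathcal C$ is in general unbounded and $m$ is
only upper semicontinuous. We correct the error repeatedly, as in the
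proof of the open mapping theorem; compare the use of convex series in
\cite{J}.

\begin{lemma}\label{L3}
Let $0<\eta<d$. There are $\mu_n\in\mathcal C$, $n\ge1$, with
$\|\mu_n-u\|\le2\eta$ such that $v:=\sum_n2^{-n}\mu_n\in H$ satisfies
$m(v)\ge d(d-\eta)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the metric projection of $H$ onto the closure of
$\mathcal C$. Put $f_1:=0$. Given $f_n$, put $u_n:=\pi(f_n)$, choose
$\mu_n\in\mathcal C$ with $\|u_n-\mu_n\|\le\eta/2$, and put
$f_{n+1}:=2(u_n-\mu_n)$. Then $\|f_n\|\le\eta$ for all $n$. Since $\pi$ is
nonexpansive and $\pi(0)=u$, we have $\|u_n-u\|\le\eta$, and so
$\|\mu_n-u\|\le2\eta$. As $f_1=0$,
$$
v=\sum_{n\ge1}\bigl(2^{-n}u_n-2^{-n-1}f_{n+1}\bigr)
=\sum_{n\ge1}2^{-n}(u_n-f_n).
$$
For every $\mu\in\mathcal C$, the variational inequality for $\pi$ and the
bound $\|u_n\|\ge d$ give
$$
\langle u_n-f_n,\mu\rangle\ge\langle u_n-f_n,u_n\rangle
\ge\|u_n\|\,(\|u_n\|-\eta)\ge d(d-\eta).
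$$
Multiplying by $2^{-n}$ and summing, we obtain the lemma.
\end{proof}

By Lemma~\ref{L2},
$\capa\A\le\|\hat\Gamma\|^2\le\|\Gamma\|^2\le\|\Gamma_0\|^2$, so we may
assume $d>0$. Take $\mu_n$ and $v$ from Lemma~\ref{L3}. By tameness,
$\|\mu_n^\pm\|\le M_1$ for some $M_1<\infty$. By (V), the sums
$$
\nu^i:=\sum_n2^{-n}\mu_n^i,\qquad\nu^\pm=\sum_n2^{-n}\mu_n^\pm
$$
are Radon measures. Moreover, $\nu^i$ is concentrated on $A_i$ and
$\int g\,d\nu^i=a_i$. For $N\ge0$, the energy of the measure
$\sum_{n>N}2^{-n}\mu_n^\pm$ equals
$$
\sum_{k,n>N}2^{-k-n}\kappa(\mu_k^\pm,\mu_n^\pm)\le4^{-N}M_1^2 .
$$
Here we have used monotone convergence, after adding a constant to
$\kappa$ if $\X$ is compact. Hence $\nu:=(\nu^i)$ belongs to $\mathcal C$,
and $\nu=v$ in $H$. By Lemma~\ref{L2}, $\nu/(d(d-\eta))$ belongs to
$\Gamma_0$. Its norm is at most $(d+2\eta)/(d(d-\eta))$, which tends to
$1/d$ as $\eta\to0$.\hfill$\Box$

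\section{Proof of Theorem \ref{T2}}

The next lemma isolates the argument of \cite[Sec.~11]{Z2}. There the
bound on $\|\mu_n^+\|$ is derived from (\ref{old}).

\begin{lemma}\label{L4}
Let $\kappa$ be consistent. Suppose that $\mu_n\in\E(\A,\le\!a,g)$ converge
to $v$ in $H$ and $\sup\|\mu_n^+\|<\infty$. Then $(\mu_n)$ has $\A$-vague
cluster points. If a subnet $(\mu_s)$ converges $\A$-vaguely to $\zeta$,
then $\zeta\in\E(\overline\A)$, $\zeta=v$ in $H$, and $\mu_s^i\to\zeta^i$
weakly for every $i$.
\end{lemma}

\begin{proof}
Cluster points exist by (V) and Tychonoff's theorem. Each $\zeta^i$ is
supported by $\overline{A_i}$. By local finiteness, $\mu_s^\pm\to\zeta^\pm$
vaguely, and so $\zeta^\pm\in\E^+$ by (F2). The nets $\mu_s^\pm$ and
$\mu_s^i$ are strongly bounded. By consistency they converge weakly to
$\zeta^\pm$ and $\zeta^i$. In particular, $\zeta=v$.
\end{proof}

We have $\mu_n\to u$, and we claim that $u$ is represented by an element
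of $\E(\overline\A)$. In case (a) this is Lemma~\ref{L4}. In case (b) the
images of $\E^+(\overline{A^\pm})$ in $H$ are closed and convex, hence
weakly closed. Passing to weak limits of a subsequence of the bounded
sequences $\mu_n^\pm$, we get $u=p-q$ with $p\in\E^+(\overline{A^+})$ and
$q\in\E^+(\overline{A^-})$. By local finiteness,
$\overline{A^\pm}=\bigcup_{i\in I^\pm}\overline{A_i}$. Splitting $p$ and
$q$ along Borel partitions subordinate to these coverings proves the
claim.

Lemma~\ref{L2} now gives the equality of the infima, their attainment,
the description of the minimizers, and $c_i=d^{-2}m_i(u)$. The numbers
$\alpha_i\langle u,\mu_n^i\rangle-m_i(u)$ are nonnegative, and by
Lemma~\ref{L1} their sum over $i$ equals $\langle u,\mu_n\rangle-d^2$,
which tends to $0$. Hence
$$
m_i(u)=\alpha_i\lim_{n\to\infty}\langle u,\mu_n^i\rangle .
$$
Since $\|\mu_n^i\|$ is bounded by (V) and $\mu_n\to u$, this gives
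(\ref{const}). In case (a) it also gives
$m_i(u)=\alpha_i\kappa(\zeta,\zeta^i)$, by Lemma~\ref{L4}.\hfill$\Box$

\section{Proof of Propositions \ref{P1} and \ref{P2}}

{\bf 10.1. Proof of Proposition \ref{P1}.} Part (a) follows from the
identity
$$
\|\mu^+\|^2+\|\mu^-\|^2=\|\mu\|^2+2\kappa(\mu^+,\mu^-).
$$
Under (\ref{old}) or (\ref{later}) the masses $\mu^\pm(\X)$ are bounded,
and hence $\kappa(\mu^+,\mu^-)$ is bounded from above. With
$\theta=\theta(A^+,A^-)$, the same identity yields
\begin{equation}
(1-\theta^2)\,\|\mu^+\|^2\le\|\mu\|^2,\qquad\mu\in\E(\A),\label{angle}
\end{equation}
which proves (b).

For (c), fix $x\in A^+$ and $q\in\E^+(A^-)$, and put
$T:=\sup_{y\in A^-}\kappa(x,y)$. If $t>0$ and $K$ is a compact subset of
$G_t:=\{y:\kappa(x,y)>t\}$, then (F3) and the maximum principle give
$t\,C(K)\le\kappa\gamma_K(x)\le h$. By (\ref{mass}) and inner regularity,
$q(G_t)\le(h/t)^{1/2}\|q\|$. Therefore
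$$
\kappa q(x)=\int_0^Tq(G_t)\,dt\le2(hT)^{1/2}\|q\| .
$$
Let $B$ be the sum in (\ref{oneside}). For $\mu\in\E(\A,a,g)$ we obtain
$\kappa(\mu^+,\mu^-)\le2h^{1/2}B\,\|\mu^-\|$, and so
$$
\|\mu^-\|^2=\kappa(\mu^+,\mu^-)-\kappa(\mu,\mu^-)
\le\bigl(2h^{1/2}B+\|\mu\|\bigr)\|\mu^-\| .
$$
This implies (\ref{tame}).\hfill$\Box$

\medskip{\bf 10.2. Proof of Proposition \ref{P2}.} On the set of balls
$B=B(z,t)$ consider the measure
$d\tau={\rm const}\cdot t^{-n-\beta-1}\,dz\,dt$. By invariance and scaling,
the constant can be chosen so that the balls containing $x$ and $y$ have
measure $|x-y|^{-\beta}$. Those of radius at most $|x-y|$ then account for
a fixed fraction $c_0>0$ of it. By Fubini's theorem,
$\|\nu\|^2=\int\nu(B)^2\,d\tau(B)$ for $\nu\in\E$.

Let $p\in\E^+(F^+)$ and $q\in\E^+(F^-)$. For $j\in\mathbb Z$ let $p_j$ be
the trace of $p$ on $\{2^j\le|x|<2^{j+1}\}$. Divide this shell into $N$
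Borel sets of diameter less than $c2^{j-1}$, with $N$ independent of $j$,
and let $p_{jl}$ be the traces of $p$ on them. A ball $B$ of radius less
than $c2^{j-1}$ with $p_{jl}(B)>0$ does not meet $F^-$. Hence
$$
\|p-q\|^2\ge\int_{\{q(B)=0\}}\sum_{j,l}p_{jl}(B)^2\,d\tau(B)
\ge c_0\sum_{j,l}\|p_{jl}\|^2\ge\frac{c_0}{N}\sum_j\|p_j\|^2 .
$$
On the other hand, $p_j(\mathbb R^n)\le2^{(j+2)\beta/2}\|p_j\|$, and for
$k\ge j+2$ the $j$-th and $k$-th shells are at distance at least
$2^{k-1}$. Using the Cauchy--Schwarz inequality when $|k-j|\le1$, we get
for all $j,k$
$$
\kappa(p_j,p_k)\le2^{3\beta}\,2^{-|k-j|\beta/2}\,\|p_j\|\,\|p_k\| .
$$
Since $p=\sum p_j$, summation gives
$\|p\|^2\le{\rm const}\sum_j\|p_j\|^2$. Thus $\|p\|\le M\|p-q\|$ with $M$
independent of $p$ and $q$. For $\|p\|=\|q\|=1$ this means
$\kappa(p,q)\le1-1/(2M^2)$.\hfill$\Box$

\section{On strong completeness. Proof of Theorem \ref{T5}}

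{\bf 11.1.} In Sec.~11--13 the kernel is nonnegative and strictly
positive definite, so that $\E\subset H$. For disjoint closed sets $F^\pm$
put
$$
W:=\E^+(F^+)-\E^+(F^-).
$$
Each $w\in W$ has only one representation of this form, namely its Jordan
decomposition $w^+-w^-$. So the maps $w\mapsto w^\pm$ are additive on $W$.
Let $W_r:=\{w\in W:\|w^+\|\le r\}$, and let $W(S)$ be the set of all
$w\in W$ with $|w|$ concentrated on $S$.

\begin{lemma}\label{L5}
Let $\E^+(F^+)$ and $\E^+(F^-)$ be strongly complete.
\begin{itemize}
\item[\rm(a)] If $w_n\in W_r$ and $w_n\to v$ in $H$, then $v\in W_r$ and
$w_n^\pm\to v^\pm$ weakly.
\item[\rm(b)] If $\mathcal H\subset W$ is convex and closed in $H$, then
$\|w^+\|\le M(1+\|w\|)$ on $\mathcal H$ for some $M<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequences $w_n^\pm$ are bounded and the two cones are weakly
closed. Any weak subsequential limit $(p,q)$ of $(w_n^+,w_n^-)$ satisfies
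$v=p-q$ and $\|p\|\le r$. By uniqueness, $(p,q)=(v^+,v^-)$.

(b) We may assume $\mathcal H\ne\varnothing$. The closed sets $W_r$,
$r\in\mathbb N$, cover $\mathcal H$. By Baire's theorem there are
$w_0\in\mathcal H$, $\rho>0$ and $r$ such that $W_r$ contains all points of
$\mathcal H$ within distance $\rho$ of $w_0$. For $w\in\mathcal H$ put
$t:=\rho/(\rho+\|w-w_0\|)$. Then $(1-t)w_0+tw\in W_r$, and its positive
part majorizes $tw^+$. Hence $\|w^+\|\le r(1+\|w-w_0\|/\rho)$.
\end{proof}

{\bf 11.2. Proof of Theorem \ref{T5}.} Take $F^\pm=A^\pm$. These sets are
closed, and the image of $\E(\A)$ in $H$ is $W$.

(a) If $\theta<1$, then by (\ref{angle}) a Cauchy sequence in $W$ lies in
some $W_r$, and it converges in $W$ by Lemma~\ref{L5}(a). Conversely, if
$W$ is complete, Lemma~\ref{L5}(b) and homogeneity give
$\|w^+\|\le M\|w\|$ on $W$. As at the end of Sec.~10.2, this implies
$\theta<1$.

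(b) Necessity is Lemma~\ref{L5}(b), applied to the image of
$\E(\A,\le\!a,g)$. Conversely, assume (\ref{tame}) and fix
$\mu_0\in\E(\A,a,g)$. For $\mu\in\E(\A,\le\!a,g)$, the measures
$$
\tilde\mu^i:=\mu^i+\Bigl(1-a_i^{-1}\int g\,d\mu^i\Bigr)\mu_0^i
$$
form an element $\tilde\mu$ of $\E(\A,a,g)$. Hence
$$
\|\mu^+\|\le\|\tilde\mu^+\|\le M\bigl(1+\|\mu\|+\|\mu_0^++\mu_0^-\|\bigr).
$$
Lemma~\ref{L4} therefore applies to every Cauchy sequence in
$\E(\A,\le\!a,g)$, and such a sequence converges strongly to an $\A$-vague
cluster point $\zeta\in\E(\A)$. Finally, $\int g\,d\zeta^i\le a_i$ by
(F2).\hfill$\Box$

\section{Proof of Theorem \ref{T3}}

That (ii) implies (i) follows from Proposition~\ref{P1}(b) and
Theorem~\ref{T2}(b). For the converse we show that suitable elements of
$H$ are extremal for condensers on $(F^+,F^-)$.

\medskip{\bf 12.1.} Let $S\subset F^+\cup F^-$ be a Borel set,
$\chi:S\to\{-1,0,1\}$ a Borel function, and $g$ a weight. Denote by
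$A_1,\dots,A_6$ the sets $\{x\in S\cap F^\pm:\chi(x)=e\}$, $e=-1,0,1$,
each with the sign of the set $F^\pm$ used to define it. For $w\in W(S)$
put
$$
b_i(w):=\int_{A_i}g\,d|w| .
$$

\begin{lemma}\label{L6}
Let $w_n\in W(S)$ converge in $H$ to $v\ne0$, and suppose that
\begin{itemize}
\item[\rm(a)] for each $i$, the numbers $b_i(w_n)$ are finite and converge
to a finite $a_i$, which is positive unless they all vanish;
\item[\rm(b)] $\int\chi g\,dw_n\to\|v\|^2$;
\item[\rm(c)] $\langle v,w\rangle\ge\int\chi g\,dw$ for all $w\in W(S)$
with $\int g\,d|w|<\infty$.
\end{itemize}
Then the sets $A_i$ with $a_i>0$, together with these $a_i$ and $g$, form
a triple lying on $(F^+,F^-)$ whose extremal element is $v$. If its
capacity is attained in $\Gamma$, then $v\in W(\overline S)$.
\end{lemma}

\begin{proof}
Discard the indices with $a_i=0$; the corresponding sets carry no mass of
any $w_n$. For each remaining $i$, normalizing a trace of some $|w_n|$
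gives $\lambda^i\in\E^+(A_i,1,g)$. Choose positive $t_n\to1$ with
$t_nb_i(w_n)\le a_i$ for all $i$. The measures
$$
t_nw_n+\sum_i\alpha_i\bigl(a_i-t_nb_i(w_n)\bigr)\lambda^i
$$
represent elements of $\E(\A,a,g)$ and converge to $v$. The integral
$\int\chi g\,dw$ is a fixed linear combination of the numbers $b_i(w)$. By
(a) and (b) it therefore equals $\|v\|^2$ on $\E(\A,a,g)$, and (c) gives
(\ref{char}). The last assertion follows from Lemma~\ref{L2}.
\end{proof}

Every $v\in H$ has a {\it potential}, by which we mean a Borel function
$f:\X\to\mathbb R$ with $\int f\,d\nu=\langle v,\nu\rangle$ for all
$\nu\in\E$. Indeed, write $v=\sum\nu_k$ with $\nu_k\in\E$ and
$\sum\|\nu_k\|<\infty$. Put $f:=\sum\kappa\nu_k$ where this series is
defined and converges absolutely, and $f:=0$ elsewhere. By (\ref{abs}),
the series converges absolutely in $L^1(\lambda)$ for every
$\lambda\in\E^+$.

\medskip{\bf 12.2. Completeness of the cones.} Assume (i). By symmetry it
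suffices to consider a closed set $F\subset F^+$. Let
$\lambda_n\in\E^+(F)$ converge in $H$ to $v\ne0$, and let $f$ be a
potential of $v$. Put $S:=F\cap\{f>0\}$, $w_n:=\lambda_n|_S$ and
$\lambda_n':=\lambda_n-w_n$. Since $\langle v,\lambda_n'\rangle\le0$,
$$
\|\lambda_n'\|^2\le\kappa(\lambda_n',\lambda_n)
\le\langle\lambda_n',\lambda_n-v\rangle
\le\|\lambda_n'\|\,\|\lambda_n-v\| .
$$
Hence $w_n\to v$. Take $\chi=1$, and let $g=f$ on $S$ and $g=1$ elsewhere.
Then $\int g\,dw=\langle v,w\rangle$ on $W(S)$, so Lemma~\ref{L6} applies.
It gives $v\in W(\overline S)\subset\E^+(F)$.

\medskip{\bf 12.3. The angle.} Assume (i) and $\theta(F^+,F^-)=1$. By
Sec.~12.2, Lemma~\ref{L5} is available. There are $z_n\in W$ with
$\|z_n^\pm\|=1$ and $\|z_n\|\to0$. By Lemma~\ref{L5}(a), the measures
$s_n:=|z_n|$ tend to $0$ weakly. Passing to a subsequence, we may assume
$$
\|z_n\|\le4^{-n},\qquad\kappa(s_k,s_n)\le4^{-n}\quad\mbox{for }k<n .
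$$
The set $\{\sum t_nz_n:\ 0\le t_n\le1\}$ is compact and convex in $H$. It
contains $z_1+\dots+z_N$, whose positive part has energy at least $N$. By
Lemma~\ref{L5}(b) it is not contained in $W$. Fix
$v=\sum t_nz_n\notin W$ in this set.

The potential $f$ built from this series satisfies
$|f|\le\sum_k|\kappa z_k|$ a.e. for each $s_n$. We estimate the terms with
$k<n$ by $\kappa s_k$, and the others by (\ref{abs}). This gives
$$
\int|f|\,ds_n\le(n-1)4^{-n}+2\sum_{k\ge n}4^{-k}\le(n+2)4^{-n}.
$$
Similarly, $\psi:=\sum_k2^{-k}\kappa s_k$ satisfies
$\int\psi\,ds_n\le4^{-n}+2^{3-n}$. Moreover, $\psi>0$ $s_n$-a.e., because
the trace of $s_n$ on $\{\kappa s_n=0\}$ has zero energy. Put $g:=|f|$
where $f\ne0$, $g:=\psi$ where $f=0$ and $0<\psi<\infty$, and $g:=1$
elsewhere. Then $\sum_n\int g\,ds_n<\infty$.

Take $S=F^+\cup F^-$, $\chi=\sign f$ and $w_n=\sum_{k\le n}t_kz_k$. The
numbers $b_i(w_n)$ are nondecreasing and bounded in $n$, and $\chi g=f$.
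So all the hypotheses of Lemma~\ref{L6} hold, and (i) gives $v\in W$. This
contradiction completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{T4}}

The first assertion is contained in Theorem~\ref{T3}. Let
$\theta(F^+,F^-)=1$. We shall construct the data of Lemma~\ref{L6} with
$S$ closed, $\chi$ and $g$ continuous, and $v\notin W$. We use repeatedly
that weak and vague convergence agree on strongly bounded subsets of
$\E^+$.

\medskip{\bf 13.1. Localization.} Let $z_j\in W_r$, $\|z_j\|\to0$, and let
$L$ be compact. By Lemma~\ref{L5}(a), $|z_j|\to0$ weakly, hence vaguely,
and so $|z_j|(L)\to0$. For $p_j:=z_j^+|_L$, condition (H) gives
$$
\|p_j\|^2\le\kappa(p_j,z_j)+\kappa(p_j,z_j^-)
\le r\|z_j\|+M_{L\cap F^+}\|z_j^-\|\,z_j^+(L)\to0 .
$$
In the same way $z_j^-|_L\to0$ strongly. This has two consequences.
\begin{itemize}
\item[(A)] For compact $K$, $\|w^+\|\le{\rm const}\cdot\|w\|$ on $W(K)$.
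\item[(B)] For compact $L$ and $r>0$ there are $z_j\in W$, with compact
supports disjoint from $L$, such that $\|z_j^+\|=r$ and $\|z_j\|\to0$.
\end{itemize}
If (A) failed, there would be $z_j\in W(K)$ with $\|z_j^+\|=1$ and
$\|z_j\|\to0$, contrary to the above. For (B), take $z_j\in W$ with
$\|z_j^+\|=1$ and $\|z_j\|\to0$, which exist since $\theta=1$. Remove their
traces on $L$, pass to traces on sufficiently large compact subsets of
$\X\setminus L$, and rescale.

\medskip{\bf 13.2. An auxiliary problem.} Let $K\subset F^+\cup F^-$ be
compact. By (A) and Lemma~\ref{L5}(a), $W(K)$ is closed in $H$, and strong
convergence in $W(K)$ implies weak and vague convergence of the positive
and negative parts. Let $f$ be continuous on $K$. The map
$w\mapsto\int f\,dw$ is then continuous on $W(K)$, and it is $O(\|w\|)$ by
(A) and (\ref{mass}). For $z\in\E$, the parallelogram identity shows that
$$
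\|w+z\|^2-2\int f\,dw
$$
has a unique minimizer $w=w(K,f,z)$ on the convex cone $W(K)$. It
satisfies
\begin{equation}
\kappa(w+z,\nu)\ge\int f\,d\nu\quad\mbox{for all }\nu\in W(K),
\mbox{ with equality for }\nu=w.\label{var}
\end{equation}
Writing (\ref{var}) for $z$ and for $0$, and testing each minimizer
against the other, we get
\begin{equation}
\|w(K,f,z)-w(K,f,0)\|\le\|z\| .\label{lip}
\end{equation}

\medskip{\bf 13.3. The inductive step.} A {\it stage\/} consists of a
compact set $K\subset F^+\cup F^-$ and continuous functions
$\chi:K\to\{-1,0,1\}$ and $g:K\to(0,\infty)$. With it we associate the
measure $w:=w(K,\chi g,0)$ and the six numbers $b_i:=b_i(w)$ of
Sec.~12.1, taken for $S=K$.

\begin{lemma}\label{L7}
Let a stage $(K,\chi,g)$, a compact set $L\supset K$ and numbers
$r,\delta>0$ be given. There is a stage $(K',\chi',g')$ extending it, with
$K'\setminus K$ compact and disjoint from $L$, such that
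$$
\|w'-w\|<\delta,\qquad w'\notin W_r,\qquad|b_i'-b_i|<\delta
\quad(1\le i\le6).
$$
\end{lemma}

\begin{proof}
Put $f:=\chi g$ on $K$. Take $z_j$ from (B) with $\|z_j^+\|=r+1$, and put
$x_j:=w(K,f,z_j)$ and $y_j:=x_j+z_j$. By (\ref{lip}), $x_j\to w$ and
$y_j\to w$. In particular, $b_i(x_j)\to b_i$. By (\ref{abs}) and the weak
convergence $|z_j|\to0$,
$$
\int|\kappa y_j|\,d|z_j|\le\kappa(|w|,|z_j|)
+\|y_j-w\|\,\bigl\||z_j|\bigr\|\to0 .
$$
Fix a large $j$ and omit it from the notation, so that
$$
\|y-w\|<\delta,\qquad|b_i(x)-b_i|<\delta/3,\qquad
\int|\kappa y|\,d|z|<\delta/3 .
$$
Note that $y\notin W_r$, because $y^+\ge z^+$.

By Lusin's theorem there are increasing compact sets $E_k\subset S(z)$,
with $|z|(S(z)\setminus E_k)\to0$, on which $\kappa|y|$ is finite and both
$\kappa y$ and $\sign\kappa y$ are continuous. Extend $f$ to $K\cup E_k$ by
$f:=\kappa y$ on $E_k$, and put $v_k:=w(K\cup E_k,f,0)$. By (\ref{var}) for
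$x$, we have $\int f\,d\nu\le\kappa(y,\nu)$ for all $\nu\in W(K\cup E_k)$,
with equality for $\nu_k:=x+z|_{E_k}$. Therefore
\begin{align*}
\|v_k-y\|^2&\le\|y\|^2+\|v_k\|^2-2\int f\,dv_k\\
&\le\|y\|^2+\|\nu_k\|^2-2\int f\,d\nu_k=\|\nu_k-y\|^2\to0 .
\end{align*}
Thus $\|v_k-w\|<\delta$ and, since $W_r$ is closed, $v_k\notin W_r$ for
large $k$.

By Sec.~13.2, applied to $K\cup S(z)$, we have $|v_k|\to|y|$ vaguely, with
bounded energies. The compact sets $K$ and $S(z)$ are disjoint. Hence
$b_i(v_k|_K)\to b_i(x)$, and the traces $\rho_k$ of $|v_k|$ on $E_k$
converge to $|z|$ vaguely and weakly. The function
$\psi:=\min(\kappa y^+,\kappa y^-)$ is lower semicontinuous, and
$|\kappa y|=\kappa|y|-2\psi$ wherever $\kappa|y|$ is finite. So (F2) gives
$$
\limsup_{k\to\infty}\int|f|\,d\rho_k\le\kappa(|y|,|z|)-2\int\psi\,d|z|
=\int|\kappa y|\,d|z|<\delta/3 .
$$
Fix a large $k$ and put $K':=K\cup E_k$ and $\chi':=\sign f$. On $E_k$ let
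$g':=|f|$ where $f\ne0$, and let $g'$ be a positive constant $c$ with
$c\,\rho_k(\X)<\delta/3$ where $f=0$. This defines a stage with
$\chi'g'=f$ and $w'=v_k$, and it has all the required properties.
\end{proof}

{\bf 13.4. Conclusion.} Let $(L_n)_{n\ge0}$ be an increasing sequence of
compact sets such that every compact set lies in one of them. Start from
the stage $K_0=\varnothing$, with $w_0=0$, and put $\delta_0:=1$. Obtain
stage $n+1$ from stage $n$ by Lemma~\ref{L7} with $L=K_n\cup L_n$, $r=n+1$
and $\delta=\delta_n$. For $n\ge1$ the measure $w_n$ of stage $n$ lies
outside the closed set $W_n$. So we can choose
$0<\delta_n\le\delta_{n-1}/2$ such that $2\delta_n$ is less than
${\rm dist}(w_n,W_n)$ and less than every nonzero $b_i(w_n)$.

The sequence $w_n$ converges to some $v\in H$, with
$\|v-w_n\|\le2\delta_n$. Hence $v\notin W_n$ for all $n\ge1$, that is,
$v\notin W$. The choice of $\delta_n$ also gives condition (a) of
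Lemma~\ref{L6}.

The set $S:=\bigcup K_n$ is a locally finite union of the disjoint compact
sets $K_{n+1}\setminus K_n$. It is therefore closed, $\chi$ and $g$ are
continuous on it, and the six sets $A_i$ are closed. Since $\X$ is normal,
Tietze's theorem applied to $\log g$ extends $g$ to a continuous weight.

By (\ref{var}), $\int\chi g\,dw_n=\|w_n\|^2$, which gives (b). Also
$\kappa(w_n,\nu)\ge\int\chi g\,d\nu$ for $\nu\in W(K_k)$ and $n\ge k$.
Given $w$ as in (c), take $\nu=w|_{K_k}$ and let first $n$ and then $k$
tend to infinity. Dominated convergence gives (c). By Lemma~\ref{L6}, the
capacity of the resulting triple is not attained in $\Gamma$.\hfill$\Box$

\section{Examples}

Let $\X=\mathbb R^3$ and $\kappa(x,y)=|x-y|^{-1}$. We show that none of the
three conditions (\ref{old}) can simply be omitted from the results of
\cite{Z2}. The obstruction is that a strong limit of signed measures may
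have positive and negative parts of infinite energy. For touching plates
this phenomenon appears in \cite[Appendix]{DFHSZ} and \cite{FZ}.

Below, $B_k$, $k\ge1$, are closed balls of radii $R_k$ with
${\rm dist}(B_j,B_k)\ge1+R_j+R_k$ for $j\ne k$. We write $\Sigma_k(r)$ for
the sphere of radius $r$ concentric with $B_k$, and $\sigma_k(r)$ for the
uniform probability measure on it. The potential of $\sigma_k(r)$ at
distance $t$ from the centre is $1/\max(r,t)$.

\begin{example}\label{E1}
Let $R_k=(1+2^{-k})r_k$. Take $A_1=\bigcup\Sigma_k(r_k)$ as the positive
plate, $A_2=\bigcup\Sigma_k(R_k)$ as the negative plate, and $a_1=a_2=1$.
Let $g$ be continuous and equal to $g_k:=2^{-k}R_k^{-1/2}$ on $B_k$. We
claim that
$$
\capa\A=1,\qquad\mbox{but}\qquad\hat\Gamma=\varnothing .
$$
Put $w_k:=\sigma_k(r_k)-\sigma_k(R_k)$ and $e_k:=2^{-k}/R_k=2^kg_k^2$. Then
$0\le\kappa w_k\le e_k$. Moreover, $\kappa w_k=e_k$ on $\Sigma_k(r_k)$, and
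$\kappa w_k=0$ outside the interior of $B_k$. The measures $w_k/g_k$ belong
to $\E(\A,a,g)$, are mutually orthogonal, and have energy $2^k$. So
$v:=\sum2^{-k}w_k/g_k$ lies in the closure of $\E(\A,a,g)$ and $\|v\|=1$.
For $\mu\in\E(\A,a,g)$ we have $\langle v,\mu\rangle=\sum g_k\mu^1(B_k)=1$.
By (\ref{char}), $v$ is the extremal element and $\capa\A=1$.

If $\nu\in\hat\Gamma$, then Lemma~\ref{L2} gives
$g_k\le\kappa(\nu,w_k)\le e_k\nu^+(B_k)$. Hence
$$
\|\nu^+\|^2\ge\sum_k\frac{\nu^+(B_k)^2}{2R_k}
\ge\sum_k\frac{g_k^2}{2R_ke_k^2}=\sum_k\frac12=\infty,
$$
which is impossible.

For $R_k=4^{-k}$ we can take $g=1$, and only the second condition in
(\ref{old}) is violated. For $r_k=2^k$ the plates are at distance $1$, and
only the first is violated.
\end{example}

\begin{remark}\label{Rexp}
Let $s>0$, $s\ne1/2$. In Example~\ref{E1}, for $x\in A_1\cap B_k$ and
$y\in A_2$,
$$
\kappa(x,y)^s/g(x)\le2^s\,2^{k(1+s)}R_k^{1/2-s}.
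$$
This is bounded if $R_k=2^{k(1+s)/(s-1/2)}$. So (\ref{oneside}) with the
exponent $s$ implies neither tameness nor duality.
\end{remark}

\begin{remark}\label{Rinc}
In Example~\ref{E1}, the cosine of the angle between $\sigma_k(r_k)$ and
$\sigma_k(R_k)$ is $(r_k/R_k)^{1/2}\to1$. Thus $\theta(A_1,A_2)=1$ and
$\E(\A)$ is incomplete. It is asserted in \cite[Remark~24]{Z2} that
$\E(\A)$ is complete for the Riesz kernels. The example shows that this
cannot be maintained when finite energy means, as it does here, that
$\kappa$ is $|\nu|\otimes|\nu|$-integrable. The limit $v$ has finite energy
only in the wider sense of \cite{D}.
\end{remark}

\begin{example}
Let $r_k=4^k$, $R_k=r_k(r_k+1)$, $g=1$ and $a_{2k-1}=a_{2k}=2^k$. Take the
positive plates $A_{2k-1}=\Sigma_k(r_k)\cup\Sigma_k(R_k)$ and the negative
plates $A_{2k}=\Sigma_k(r_k+1)\cup\Sigma_k(R_k/2)$. All plates are compact,
and only the third condition in (\ref{old}) is violated. We claim that
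$0<\capa\A<\infty$, but no measure in $\hat\Gamma$ has energy $\capa\A$.

Put
$$
w_k:=\sigma_k(r_k)-\sigma_k(r_k+1),\qquad
w_k':=\sigma_k(R_k)-\sigma_k(R_k/2).
$$
These measures are mutually orthogonal, and
$\|w_k\|^2=\|w_k'\|^2=1/R_k$. Since $\sum2^kR_k^{-1/2}<\infty$, the measure
$\sum2^kw_k'$ belongs to $\E(\A,a,g)$. Replacing its first $N$ terms by
$2^{k-1}(w_k+w_k')$ and letting $N\to\infty$, we see that
$v:=\sum2^{k-1}(w_k+w_k')$ lies in the closure of this class. The potential
of $w_k+w_k'$ equals $-1/R_k$ on $A_{2k}$ and vanishes on all other plates.
Hence $\langle v,\cdot\rangle$ is constant on $\E(\A,a,g)$, and $v\ne0$ is
the extremal element.

Suppose that $v$ is represented by $\nu\in\E$. Then
$\kappa(\nu,w_k)=2^{k-1}/R_k$. As in Example~\ref{E1}, the ball bounded by
$\Sigma_k(r_k+1)$ has $\nu^+$-measure at least $2^{k-1}$, and so
$$
\|\nu^+\|^2\ge\sum_k\frac{4^{k-1}}{2(4^k+1)}=\infty .
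$$
This is impossible, and the claim follows from Lemma~\ref{L2}.
\end{example}

\end{document}
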